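\documentclass[preprint,aps,prl]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\B}{\mathcal B}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathcal Q}
\newcommand{\stat}[1]{\par\medskip\noindent{\bf #1.}\ }
\newcommand{\pf}{\par\smallskip\noindent{\it Proof.}\ }
\newcommand{\eop}{\hfill$\square$\par\medskip}
\begin{document}
\title{The Kohlrausch law in the mode-coupling dynamics of supercooled mixtures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that in the mode-coupling theory of a three-dimensional mixture the
von Schweidler law implies the Kohlrausch law at large wave number $q$. The
normalized collective and tagged-particle master functions obey
$-\ln\psi_q(t)=\Gamma qt^b[1+O(q^{-\delta}+t^\delta)]$, where $b$ is the von
Schweidler exponent and $\Gamma>0$ is the same for all of them. The estimate
is uniform in $qt^b$, so it extends into the exponentially small tail of the
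relaxation. We also prove that the nonergodicity parameters decay
exponentially in $q$. The direct correlation functions are assumed to have an
oscillating algebraic tail, of the form found for hard spheres and for the
truncated Lennard-Jones mixture.
\end{abstract}
\maketitle

Two formulas are commonly used for the final relaxation of a supercooled
liquid. The von Schweidler law $f-ht^b$ describes the departure of a
correlator from its plateau, and the Kohlrausch law $f\exp[-(t/\tau)^\beta]$
describes the later decay. In a simulation of a binary Lennard-Jones mixture,
Kob and Andersen~\cite{ka94} found both, with $b$ between 0.47 and 0.52 and
with $\beta$ between 0.78 and 0.85 at the peaks of the structure factors.
Within mode-coupling theory (MCT) the first law is the short-time expansion of
the master functions, whereas at a fixed wave number the second is a
fit~\cite{goetze,foffi}. The closest earlier result on the second law is due
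to Fuchs~\cite{fuchs}. For a simple liquid he argued, by iterating the MCT
equations and invoking L\'evy's limit theorem, that the correlators approach
$f_q\exp(-\Gamma_qt^b)$ with $\Gamma_q\propto q$ as $q\to\infty$. Numerical
solutions support this limit~\cite{numerics}, but we know of no proof and of no
estimate of its error.

Here we prove a stronger statement. It holds for any number of species and for
both collective and tagged-particle correlators, and it shows that they share
the rate $\Gamma$ as well as the exponent. It gives a power-law error bound,
and it remains valid far beyond the window $qt^b=O(1)$ of the limit. The idea
of iterating the equations down to small wave numbers is that of Fuchs. The
difficulty is that the many factors so produced are dependent, with weights
fixed by the unknown plateau and by vertices that oscillate through zero. A
superposition of Kohlrausch laws with different rates could therefore result,
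and most of our work goes into excluding this.

We consider a mixture with partial densities $\rho_\alpha$. The matrix $S_q$ of
structure factors is normalized so that $S_q\to1$, and $D_q=1-S_q^{-1}$ is the
matrix of direct correlation functions. For symmetric matrix functions $X,Y$
the MCT functional, without any cutoff, is
\begin{equation}
M_q[X,Y]=\frac1{q^3}\iint_{|k-p|\le q\le k+p}\!dk\,dp\;
V^T(kX_k\otimes pY_p)V .\label{M}
\end{equation}
Here $V=(k_\parallel D_k\otimes1+p_\parallel1\otimes D_p)J$,
$k_\parallel=q-p_\parallel=(q^2+k^2-p^2)/2q$, and
$Je_\alpha=(8\pi^2\rho_\alpha)^{-1/2}e_\alpha\otimes e_\alpha$. We measure the
time $t$ in units of the $\alpha$-relaxation time. The master function
$\Phi_q(t)$ starts at the plateau $F_q=\Phi_q(0)$ and solves
\begin{equation}
\Phi_q(t)=S_qM_q(t)(S_q-F_q)-S_q\int_0^tM_q(t-t')\,d\Phi_q(t'),\label{alpha}
\end{equation}
with $M_q(t)=M_q[\Phi(t),\Phi(t)]$. This is the usual $\alpha$-relaxation
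equation~\cite{fuchslatz,foffi} in Stieltjes form. The master function
$\phi_q(t)$ of a tagged particle of species $\alpha$, with $f_q=\phi_q(0)$,
solves the scalar version of Eq.~(\ref{alpha}) with $S_q=1$ and kernel
\begin{equation}
M^s_q(t)=\frac1{4\pi^2\rho_\alpha q^3}\iint dk\,dp\;kp\,p_\parallel^2\,
[D_p\Phi_p(t)D_p]_{\alpha\alpha}\,\phi_k(t).\label{tag}
\end{equation}

Inequalities between matrices, or matrix-valued measures, are meant in the
sense of quadratic forms. Positive constants $c,C$ may change from line to
line, and $X\asymp Y$ means $cY\le X\le CY$. We make two assumptions.

(S) $S_q$ is continuous and positive definite on $[0,\infty)$, and
$D_q=q^{-1-m/2}[\D(q)+o(1)]$ as $q\to\infty$, with $m>0$. The symmetric matrix
$\D$ is continuous, has a period $P$ and has mean zero. For nonzero vectors
$\xi,\xi'$ the function $\xi^T\D(q)\xi'$ is not identically zero.

(V) $\Phi_q(t)\ge0$ is continuous and nonincreasing in $t$, and
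$\Phi_q(t)=F_q-H_qt^b+O(t^{2b})$ uniformly in $q$, with $0<b\le1$. The matrices
$F_q$ ($q\ge0$) and $H_q$ ($q>0$) are continuous and positive definite, and
$\int d^3q\,|F_q|<\infty$. Likewise $\phi_q(t)\ge0$ is continuous and
nonincreasing in $t$, $f_q$ is continuous and positive on $[0,\infty)$, and
$f_q-\phi_q(t)=O(t^b)$ uniformly for bounded $q$.

Assumption (S) describes direct correlation functions whose leading
singularities in real space lie at distinct commensurate distances
$r_{\alpha\beta}$. A jump, as for hard spheres, gives $m=2$ and
$\D_{\alpha\beta}\propto\cos qr_{\alpha\beta}$. A kink gives $m=4$ and
$\D_{\alpha\beta}\propto\sin qr_{\alpha\beta}$. The second form is the one
appropriate to the mixture of Ref.~\cite{ka94}, whose potentials are truncated
and shifted at $r_{\alpha\beta}=2.5$, 2.0 and 2.2~\cite{ka95}. In both cases
$\xi^T\D\xi'\equiv0$ forces $\xi\xi'^T+\xi'\xi^T=0$, so the last condition in
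(S) holds. Assumption (V) is the standard von Schweidler expansion, with the
usual positivity and monotonicity properties~\cite{goetze,foffi,fv,fgm}. We
take it as our input. It prescribes neither the form of $F_q$ nor the size of
$H_q$ relative to $F_q$ at large $q$.

Let $\psi_q(t)$ denote any of the normalized correlators
$\xi^T\Phi_q(t)\xi/\xi^TF_q\xi$, with $\xi\ne0$, or $\phi_q(t)/f_q$.

\stat{Theorem}{\it Assume (S) and (V). There are positive constants
$\Gamma,\delta,C,q_0,t_0$, common to all these correlators, such that
\begin{equation}
\left|\frac{-\ln\psi_q(t)}{\Gamma qt^b}-1\right|\le C(q^{-\delta}+t^\delta)
\qquad(q\ge q_0,\ 0<t\le t_0).\label{main}
\end{equation}
Moreover, for $0\le t\le t_0$ every eigenvalue of $\Phi_q(t)$ equals
$\exp[-qK(t)+O(\ln^2q)]$ as $q\to\infty$, where $0<K(0)<\infty$ and
$K(t)=K(0)+\Gamma t^b[1+O(t^\delta)]$.}\medskip

Using Eq.~(\ref{main}) for $t^b\le q^{-1/2}$ and monotonicity for later times,
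we obtain
\begin{equation}
\sup_{t\ge0}\big|\psi_q(t)-\exp(-\Gamma qt^b)\big|\le Cq^{-\delta/2}.
\end{equation}
If a Kohlrausch function is fitted to $\psi_q$ at any two fixed levels in
$(0,1)$, its parameters are therefore, by Eq.~(\ref{main}),
$\beta_q=b+O(q^{-\delta})$ and $\tau_q=(\Gamma q)^{-1/b}[1+O(q^{-\delta})]$.
Letting $t\to0$ identifies the rate:
$F_q^{-1/2}H_qF_q^{-1/2}=\Gamma q[1+O(q^{-\delta})]$.

The proof first determines the decay in $q$ of the plateau and of its
perturbations (Lemmas 1 and 2). A scaling limit then shows that the decay rate
depends differentiably on the perturbation (Lemmas 3--5). Finally $\Phi(t)$ is
enclosed between two such perturbations, and the tagged particle is treated
last.

At $t=0$, Eq.~(\ref{alpha}) gives $F=S-(S^{-1}+M(0))^{-1}$. We write this as
\[
F=\B(F,F),\qquad \B(X,Y)_q=E_qM_q[X,Y]E_q,
\]
with $E=S^{1/2}(1+S^{1/2}M(0)S^{1/2})^{-1/2}S^{1/2}$. The bilinear map $\B$ is
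symmetric, and it is nonnegative on nonnegative arguments. With $u=k+p-q$ we
have
\begin{equation}
0\le k-k_\parallel\le u,\quad 0\le p-p_\parallel\le u,\quad
|V|^2\le C[(1+k)^{-m}+(1+p)^{-m}].\label{V}
\end{equation}
Thus $|M_q[X,Y]|$ is at most $Cq^{-2}$ times the three-dimensional convolution
of $|X|$ and $|Y|$. In particular $E_q\to1$, and $E_q^{\pm1}$ are bounded for
$q\ge1$. For $y\ge0$ put
$\|X\|_y=\int d^3q\,e^{yq}|X_q|+\sup_qe^{yq}|X_q|$. Then
\begin{equation}
\|1_{q>R}\,\B(X,Y)\|_y\le CR^{-2}\|X\|_y\|Y\|_y\qquad(R\ge1).\label{norm}
\end{equation}
The same bound holds for $M$, and for any increasing submultiplicative weight
in place of $e^{yq}$.

Let $\Q(A)$ be the class of functions $X$ such that
\[
A^{-1}\B(X,X)\le X\le A\B(X,X)\ \ (q\ge1),\qquad \|X\|_{1/A}\le A,\qquad
X_q\ge e^{-A(1+q)}.
\]
The decay rate $\kappa(X)=\sup\{y:\|X\|_y<\infty\}$ lies in $[1/A,A]$. All
constants in the next two lemmas are uniform over $\Q(A)$.

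The first lemma shows that $X$ cannot concentrate at the zeros of the vertex.
Put $\ell=3P$, let $X^\flat$ be the part of $\B(X,X)$ that comes from
$\min(k,p)\ge\ell/2$, and let $w(a)=\int_{a+\ell}^{a+2\ell}p\tr X^\flat_p\,dp$.

\stat{Lemma 1}{\it Let $X\in\Q(A)$, let $a$ be large, $k\ge a$ and
$k+a-1\le q\le k+a$. For every matrix $Y\ge0$, with integrals over
$a\le p\le a+3\ell$,}
\begin{align}
\tr\int V^T(Y\otimes pX_p)V\,dp&\ge ca^{-m}w(a)\tr Y,\label{n1}\\
\int V^T(1\otimes pX_p)V\,dp&\ge ca^{-m}w(a),\label{n2}\\
\int V^TV\,dp&\ge ca^{-m}.\label{n3}
\end{align}
\pf In Eq.~(\ref{M}), $qV$ is a quadratic polynomial in $q$, and the allowed
$q$ fill an interval of length $2\min(k,p)$. Splitting the tensor product into
terms of rank one, we see that $pX^\flat_p$ is a positive superposition of
terms $p^{-4}E_p\zeta(p)\zeta(p)^TE_p$. Here $\zeta$ is a vector of polynomials
of degree at most two, and each term is restricted to an interval of length at
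least $\ell$. If this interval meets $[a+\ell,a+2\ell]$, it contains an
interval $I\subset[a,a+3\ell]$ of length $\ell$. We claim that for all vectors
$v,\xi$, as $a\to\infty$,
\begin{equation}
a^m\!\int_I|(v\otimes E_p\zeta)^TV\xi|^2dp\ge
\Big[c\sum_\alpha v_\alpha^2\xi_\alpha^2-o(1)|v|^2|\xi|^2\Big]
\max_{[a,a+3\ell]}|\zeta|^2 .\label{claim}
\end{equation}
By (S) and Eq.~(\ref{V}), $a^{m/2}(v\otimes E_p\zeta)^TV\xi$ equals
$\zeta(p)^T\D(p)\xi'+\zeta_0(p)$ up to an error $o(1)|v||\xi||\zeta|$. Here
$\xi'_\alpha=(8\pi^2\rho_\alpha)^{-1/2}v_\alpha\xi_\alpha$, and $\zeta_0$ is a
polynomial of degree at most two. Suppose this function vanishes on $I$. For
each $p_0$ the polynomial $\zeta(p)^T\D(p_0)\xi'+\zeta_0(p)$ then has three
zeros, so it vanishes identically. Averaging over $p_0$ gives $\zeta_0=0$, and
(S) gives $\zeta=0$ or $\xi'=0$. For nonzero $\zeta$ and $\xi'$, the $L^2(I)$
distance of $\zeta^T\D\xi'$ from the quadratic polynomials is therefore
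positive. It is continuous in $\zeta$, $\xi'$ and the position of $I$ modulo
$P$, so compactness gives Eq.~(\ref{claim}).

Now use $X\ge X^\flat/A$. Summing Eq.~(\ref{claim}) over $\xi=e_\alpha$ gives
Eq.~(\ref{n1}), and summing over $v=e_\alpha$ gives Eq.~(\ref{n2}). Constant
vectors $\zeta$ give Eq.~(\ref{n3}), which does not involve $X$.\eop

\stat{Lemma 2}{\it $F$ belongs to $\Q(A)$ for some $A$. For $X\in\Q(A)$ put
$\kappa=\kappa(X)$ and $n(dq)=qe^{\kappa q}X_q\,dq$. Then}
\begin{gather}
U(s):=\int e^{-sq}\tr n(dq)\asymp s^{-m-2}\qquad(0<s\le\kappa/4),\label{U}\\
e^{-\kappa q-C\ln^2(2+q)}\le X_q\le C(1+q)^{m+1}e^{-\kappa q}.\label{point}
\end{gather}
\pf (i) Suppose that $0\le X\le A\B(X,X)$ for $q\ge1$ and that
$\|X\|_y<\infty$. We show that $\|X\|_{y+d}<\infty$ for some $d>0$. Let
$B=\|X\|_y+1$, and let $z(T)$ be the norm of $1_{q>R}X$ with the weight
$e^{yq}\min(e^{dq},T)$, $T\ge1$. Choose $R$ with $CR^{-2}(B+1)^2<1$, and then
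$d$ with $e^{dR}\|X\|_y\le B$. Equation~(\ref{norm}) gives $z(1)<1$ and
$z\le CR^{-2}(B+z)^2$, so $z\ne1$. Since $z$ is continuous, $z(T)<1$ for all
$T$, as required.

In particular $\|F\|_y<\infty$ for some $y>0$. Let $\lambda(q)$ be the smallest
eigenvalue of $F_q$. For large $q$, Eq.~(\ref{n3}) with $a=q/2$ gives
$\lambda(q)\ge q^{-C}\min_{k\le q/2+3\ell+1}\lambda(k)^2$. Hence
$l(s)=\max_{q\le6\ell+2+s}[-\ln\lambda(q)]$ obeys
$l(2s)\le2l(s)+C\ln(2+s)$. It follows that $l(s)\le C(1+s)$, so $F\in\Q(A)$ for
some $A$.

(ii) Let $X\in\Q(A)$ and define
\begin{equation}
\tilde U(s)=\int\frac{e^{-sq}\tr n(dq)}{(1+q)^m}
=c_m\int_0^\infty z^{m-1}e^{-z}U(s+z)\,dz .\label{Ut}
\end{equation}
We show that
\begin{equation}
U''\asymp\tilde UU\qquad(0<s\le\kappa/2).\label{ode}
\end{equation}
The upper bound follows by integrating Eq.~(\ref{M}) over $q\le k+p$ and using
Eq.~(\ref{V}). For the lower bound, integrate Eq.~(\ref{n1}), with $Y=kX_k$,
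over $q$ and $k$, and sum over $a$ in steps of $\ell$. With
$n^\flat(dq)=qe^{(\kappa-s)q}\tr X^\flat_q\,dq$ and a large constant $a_1$ this
gives
\[
U''\ge c\iint_{k\ge p\ge a_1}p^{-m}n^\flat(dk)n^\flat(dp)
\ge\frac c2\iint_{k,p\ge a_1}p^{-m}n^\flat(dk)n^\flat(dp).
\]
The part omitted from $X^\flat$ satisfies
$q\tr[\B(X,X)-X^\flat]_q\le Cq^{-2}\int_{|k-q|\le\ell}k\tr X_k\,dk$. For large
$a_1$ the two factors of the last double integral are thus at least $cU-C$ and
$c\tilde U-C$. This proves Eq.~(\ref{ode}) when $\tilde U$ is large. When
$\tilde U$ is bounded we use $U''\ge cU$, which holds because
$\tr n([0,1])\le C$ and $\tr n([1,2])\ge c$.

(iii) Since $U''$ is decreasing and $\tilde U(s-d)\ge cd^mU(s)$, Taylor's
formula gives
\[
U(s-2d)\ge\tfrac12d^2U''(s-d)\ge cd^{m+2}U(s)^2 .
\]
Take $d_i=2^{-i-3}s$, $s_0=s$ and $s_{i+1}=s_i-2d_i\ge s/2$. The numbers
$z_i=c(d_i/2)^{m+2}U(s_i)$ are bounded and obey $z_{i+1}\ge z_i^2$. Hence
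$z_0\le1$, which is the upper bound in Eq.~(\ref{U}). By Eq.~(\ref{Ut}) also
$\tilde U(s)\le Cs^{-2}$.

Suppose next that $U(s)\le\epsilon s^{-m-2}=:B$ for some $s\le\kappa/4$. By
convexity $|U'(2s)|\le B/s$. Wherever $U\le4B$, Eq.~(\ref{Ut}) gives
\[
\tilde U\le C\int_0^\infty z^{m-1}\min(4B,Cz^{-m-2})\,dz
\le C\epsilon^{2/(m+2)}s^{-2}.
\]
We integrate Eq.~(\ref{ode}) from $2s$ toward zero. As long as $U\le4B$, we get
$U\le(3+C\epsilon^{2/(m+2)})B$. For small $\epsilon$, therefore, $U$ and $U''$
stay bounded down to zero. Equation~(\ref{M}) also gives, for every $s>0$ with
$s\le\kappa$,
\begin{equation}
\tr X_q\le Cq^{-3}e^{-(\kappa-s)q}\tilde U(s)U(s)\qquad(q\ge1).\label{sup}
\end{equation}
So $\|X\|_\kappa<\infty$, and (i) contradicts the definition of $\kappa$. This
proves Eq.~(\ref{U}). It implies, for large $Q$,
\begin{equation}
\tr n([0,Q])\le CQ^{m+2},\qquad \tr n([cQ,Q])\ge cQ^{m+2}.\label{mass}
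\end{equation}
The first bound is immediate. The second holds because, for small fixed
$\epsilon$, the ranges $q<\epsilon/s$ and $q>1/\epsilon s$ contribute at most
$C(\epsilon/s)^{m+2}$ and $e^{-1/2\epsilon}U(s/2)$ to $U(s)$.

(iv) Equation~(\ref{sup}) with $s=1/q$ gives the upper bound in
Eq.~(\ref{point}). By Eq.~(\ref{mass}) and the bound on the omitted part, each
large $q$ admits an $a\in[cq,q/3]$ with $w(a)\ge e^{-\kappa a}$. Let
$\lambda(q)$ now be the smallest eigenvalue of $e^{\kappa q}X_q$. Integrating
Eq.~(\ref{n2}) over $q-a\le k\le q-a+1$ gives
$\lambda(q)\ge q^{-C}\inf_{k\le(1-c)q}\lambda(k)$. After $O(\ln q)$ iterations
this is the lower bound.\eop

From now on $\kappa=\kappa(F)$. At large wave numbers the size of $q$ and its
phase $\omega=q\bmod P$ become separate variables. For nonnegative
matrix-valued measures on $(0,\infty)\times\mathbb R/P\mathbb Z$, define
$\B_\infty$ by its action on test functions $g$:
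\begin{gather*}
\int g\,d\B_\infty(Z,Z')=\int_0^\infty\!du\,e^{-\kappa u}\!\iint
\frac{g(k+p,\omega+\omega'-u)}{(k+p)^2}\,
V_\infty^T[Z(dk,d\omega)\otimes Z'(dp,d\omega')]V_\infty,\\
V_\infty=[k^{-m/2}\D(\omega)\otimes1+p^{-m/2}1\otimes\D(\omega')]J .
\end{gather*}

\stat{Lemma 3}{\it Let $X^j\in\Q(A)$ and $\kappa(X^j)\to\kappa$. Suppose that
$X^j$ lies between $e^{\pm\epsilon_j}\B(X^j,X^j)$ for $q\ge1$, where
$\epsilon_j\to0$. Let $Q_j\to\infty$, and let $\mu_j$ be the image of
$Q_j^{-m-2}n_j$ under $q\mapsto(q/Q_j,q\bmod P)$, with $n_j$ as in Lemma 2.
Then every vague limit $\mu$ of the $\mu_j$ satisfies}
\begin{equation}
\mu=\B_\infty(\mu,\mu),\qquad \tr\mu(q\le Q)\asymp Q^{m+2}\quad(Q>0).\label{lim}
\end{equation}
\pf The mass bounds follow from Eq.~(\ref{mass}). Insert Eq.~(\ref{M}) into
$\int g\,d\mu_j$, with $g$ continuous and of compact support, and replace the
variable $q$ by $u$. The integrand becomes
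\[
Q_j^{-m-2}g\,q^{-2}e^{-\kappa(X^j)u}E_qV^T[n_j(dk)\otimes n_j(dp)]VE_q\,du .
\]
Large $u$ is uniformly negligible, since $k,p\le q+u$ and the masses grow
polynomially. The region $\min(k,p)<\epsilon Q_j$ contributes
$O(\epsilon^2)+o(1)$, by Eq.~(\ref{V}) and the bound
$\int_0^Q(1+p)^{-m}\tr n_j(dp)\le C(1+Q)^2$. In the remaining region
$Q_j^{m/2}VE_q\to V_\infty$ uniformly and the product measures converge.\eop

The next lemma is the central step. If one solution exceeded another, the
excess could be inserted at so many places in the iteration that it would
outgrow the mass bound.

\stat{Lemma 4}{\it If $\mu\ge\mu'\ge0$ both satisfy Eq.~(\ref{lim}), then
$\mu=\mu'$.}
\pf Let $\bar Z$ be the marginal of $Z$ in $q$. Because of the integral over
$u$, every $Z$ in the range of $\B_\infty$ satisfies
$Z\asymp\bar Z(dq)\,d\omega$ with fixed constants. We call such measures
spread. The property survives multiplication by a nonnegative function of $q$,
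and also the translation $T_h:q\mapsto q+h$.

Let $\B_1$ and $\B_2$ be defined like $\B_\infty$, keeping only the first or
only the second term of $V_\infty$. For spread arguments we may, at the cost of
constant factors, average over the phases of both arguments and of the result.
The cross terms then vanish because $\D$ has mean zero. Hence
\begin{equation}
\B_\infty\asymp\B_1+\B_2 .\label{split}
\end{equation}

Suppose that $\sigma=\mu-\mu'\ne0$. It equals $\B_\infty(\sigma,\mu+\mu')$, so
it is spread and $\sigma\ge L\sigma$, where $LZ=2\B_\infty(Z,\mu')$. Let
$\sigma_0\ne0$ be the restriction of $\tr\bar\sigma$ to some interval
$[h_1,h_2]\subset(0,\infty)$. Fix a small $\epsilon>0$.

Replacing $k$ by $k+h$ multiplies the first term of $V_\infty$, and the factor
$(k+p)^{-2}$, by $1-O(h/k)$. For vectors $v,v'$ and $0\le e\le1$ we have
$|(1-e)v+v'|^2\ge(1-e)|v+v'|^2-e|v|^2$. By Eq.~(\ref{split}) there is
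therefore a $\Lambda\ge h_2$ such that
\begin{equation}
LT_hZ\ge(1-\epsilon)T_hLZ\label{shift}
\end{equation}
for $0\le h\le h_2$ and all spread $Z$ supported in $q\ge\Lambda$.

Write $q\mu'=Z_<+Z_0+Z_>$, where $Z_0$ is the part with
$\Lambda\le q\le2\Lambda/\epsilon$. By (S) and compactness, the phase average
of $\D Y\D$ is at least $c\tr Y$ for $Y\ge0$. Also $J^T(Y\otimes1)J\ge cY$.
Thus $\sigma\ge c\B_2(\mu',\sigma)\ge c_\epsilon\int\sigma_0(dh)\,T_hZ_0$.
Applying $L^j$ and Eq.~(\ref{shift}), we find
\begin{equation}
\sigma\ge c_\epsilon(1-\epsilon)^j\int\sigma_0(dh)\,T_hL^jZ_0
\qquad(j\ge0).\label{ins}
\end{equation}

It remains to bound $L^jZ_0$ from below. Symmetry in $k$ and $p$ gives
$L(q\mu')=q\mu'$, and $LZ_<\le\Lambda L\mu'=2\Lambda\mu'$. Restricting to
$q>2\Lambda/\epsilon$, we get $(1-\epsilon)Z_>\le LZ_>+LZ_0$. By iteration,
\begin{equation}
(1-\epsilon)^NZ_>\le L^NZ_>+\sum_{j=1}^NL^jZ_0 .\label{iter}
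\end{equation}
The mass bound on $\mu'$ gives, for $Z\ge0$,
\[
\int q^{-l}\tr LZ\le C\int_0^\infty\frac{z^{m+1}+z}{(1+z)^{l+2}}\,dz
\int q^{-l}\tr Z .
\]
Fix $l>m+3$, independently of $\epsilon$, so that the prefactor is at most
$1/4$, and take $N=\lceil l\log_2Q\rceil$. On $q\le Q$ the trace of $L^NZ_>$
then has mass $O(Q^{-l})$, whereas that of $Z_>$ has mass at least $cQ^{m+3}$
for large $Q$. By Eq.~(\ref{iter}), some $L^jZ_0$ with $j\le N$ has mass at
least $c(1-\epsilon)^NQ^{m+3}/N$ there. Equation~(\ref{ins}) gives
\[
\tr\sigma(q\le Q+h_2)\ge c_\epsilon(1-\epsilon)^{2N}Q^{m+3}/N .
\]
If $(1-\epsilon)^{2l}>1/2$, this contradicts the mass bound on $\mu$ as
$Q\to\infty$.\eop

We now perturb the plateau. Let $R$ be large, and for $k\le R$ let $g_k$ be
symmetric matrices with $|g_k|\le1/R$. For
$|\theta|\le\theta_0=\min(1,2\kappa)$ define $X=X(\theta)$ by
\begin{equation}
X_k=F_k^{1/2}e^{-\theta g_k}F_k^{1/2}\quad(k\le R),\qquad
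X_q=\B(X,X)_q\quad(q>R).\label{tilt}
\end{equation}
By Eq.~(\ref{norm}), for all data between $0$ and $e^{2\kappa}F$ the iteration
is a contraction in a fixed ball of $\|\cdot\|_{\kappa/2}$. In particular
$X(0)=F$. The iteration expresses $X_q$ as a sum over finite binary trees, much
as in the stochastic cascades of Ref.~\cite{lejan}. Each wave number above $R$
splits in two, and the $N$ leaves have wave numbers $k_i\le R$ with
$\sum k_i\ge q$. At each leaf insert the spectral decomposition of $g_{k_i}$,
and let $G$ be the sum of the chosen eigenvalues. Then
$X_q(\theta)=\int e^{-\theta G}X_q(dG)$ with a nonnegative matrix-valued
measure. For each $\xi\ne0$ we obtain a probability distribution on trees with
\[
\xi^TX_q(\theta)\xi/\xi^TF_q\xi=\langle e^{-\theta G}\rangle .
\]
The solution with data $e^{2\kappa}F$, compared with Eq.~(\ref{point}) for $F$,
gives
\begin{equation}
\langle e^{2\kappa N}\rangle\le Ce^{\kappa q},\qquad\text{and hence}\qquad
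\langle N\rangle\le q/2+C .\label{N}
\end{equation}

\stat{Lemma 5}{\it There is an $\eta\in(0,1/2]$, and for each $R$ and $g$ a
number $\gamma$, such that for large $q$
\begin{equation}
-\ln\langle e^{-\theta G}\rangle
=q\theta\,[\gamma+O(|\theta|^\eta+q^{-\eta/2})],\label{lln}
\end{equation}
uniformly in $R$, $g$, $\xi$ and $|\theta|\le\theta_0$. In particular
$\gamma=\lim_{q\to\infty}\langle G\rangle/q$.}
\pf Since $|G|\le N/R$, Eq.~(\ref{N}) and Jensen's inequality give
\begin{equation}
e^{-C|\theta|(1+q)/R}F_q\le X_q(\theta)\le e^{C|\theta|(1+q)/R}F_q .\label{crude}
\end{equation}
For $1\le q\le R$, insert these bounds into $\B(X,X)_q$. Under the distribution
of $(k,p)$ defined by $\xi^T\B(F,F)_q\xi$, the mean of $e^{\kappa(k+p)/2}$ is
at most $e^{Cq}$, by Lemma 2. Jensen's inequality then places $\B(X,X)_q$
between $e^{\pm C|\theta|}F_q$. Consequently $X$ lies between
$e^{\pm C|\theta|}\B(X,X)$ for all $q\ge1$, and all the $X(\theta)$ belong to
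one class $\Q(A)$. By Eqs.~(\ref{point}) and (\ref{crude}), the rate
$\kappa(\theta)=\kappa(X(\theta))$ is concave and
$|\kappa(\theta)-\kappa|\le C|\theta|$.

The function $\Omega(\theta)=[2\kappa-\kappa(\theta)-\kappa(-\theta)]/\theta$
is thus nonnegative, bounded and nondecreasing for $\theta>0$. We claim that
there is an integer $j\ge2$ with
$\Omega(\theta/j^2)\le(1-1/j)\Omega(\theta)$ for all $R$, $g$ and $\theta$.

Otherwise choose for each $j$ a counterexample $R_j,g_j,\theta_j$, and put
$a_j=\theta_j/j$ and $Q_j=2/[a_j\Omega(\theta_j)]\to\infty$. On
$[\theta_j/j^2,\theta_j]$, each of the monotone slopes
$[\kappa(\pm\theta)-\kappa]/(\pm\theta)$ varies by at most
$\Omega(\theta_j)/j$. If $\gamma_j$ is their mean at $\theta_j$, then for every
fixed real $z$
\[
\kappa(za_j)=\kappa+\gamma_jza_j-[|z|+o(1)]/Q_j .
\]
Let $\hat\mu_j$ be the image of $Q_j^{-m-2}qe^{\kappa q}X_q(dG)\,dq$ in the
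variables $q/Q_j$, $q\bmod P$ and $v=a_j(G-\gamma_jq)$. Equation~(\ref{U}) for
$X(za_j)$ gives, for $s>|z|$ and large $j$,
\begin{equation}
\int e^{-sq-zv}\tr\hat\mu_j\asymp(s-|z|)^{-m-2},\label{wedge}
\end{equation}
with constants independent of $s$ and $z$. Pass to a subsequence with a vague
limit $\hat\mu$. The bounds at neighboring $(s,z)$ give uniform integrability,
and those at large $s$ exclude a loss of mass at $q=0$. So $\hat\mu$ also obeys
Eq.~(\ref{wedge}).

Let $\mu^z$ be the marginal of $e^{-|z|q-zv}\hat\mu$ in $(q,\omega)$. It is the
limit of Lemma 3 for the functions $X(za_j)$, so it satisfies Eq.~(\ref{lim}).
Now let $z\to\pm\infty$ in Eq.~(\ref{wedge}) at fixed $s-|z|$. The upper bound
shows that $\hat\mu$ is supported in $|v|\le q$. Hence $\mu^z$ decreases to the
marginal $\mu^\pm$ of the part of $\hat\mu$ on $v=\mp q$. By dominated
convergence $\mu^\pm=\B_\infty(\mu^\pm,\mu^\pm)$ and
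$\int e^{-sq}\tr\mu^\pm\asymp s^{-m-2}$. As in Eq.~(\ref{mass}), both measures
therefore satisfy Eq.~(\ref{lim}). But $\mu^0\ge\mu^++\mu^-$, which contradicts
Lemma 4.

The claim gives $\Omega(\theta)\le C\theta^\eta$ for some $\eta\in(0,1/2]$. By
concavity, $\kappa(\theta)=\kappa+\gamma\theta+O(|\theta|^{1+\eta})$.
Equation~(\ref{point}) now gives
\[
-\ln\langle e^{-\theta G}\rangle=\gamma q\theta+O(q|\theta|^{1+\eta}+\ln^2q),
\]
which is Eq.~(\ref{lln}) for $|\theta|\ge q^{-1/2}$. The function
$-\theta^{-1}\ln\langle e^{-\theta G}\rangle$ is monotone, so the estimate
extends to the interval between $\pm q^{-1/2}$.\eop

We can now prove the theorem for the collective correlators. Put $x=t^b$,
$\Delta=F-\Phi(t)$ and $W=S-F$, and let
$\Delta M=M(0)-M(t)=M[F+\Phi,\Delta]$. The total variation of $\Phi_q$ on
$[0,t]$ is at most $\tr\Delta_q$. Thus Eq.~(\ref{alpha}) gives
$|\Delta_q|\le C|\Delta M_q|+C|M_q(0)||\Delta_q|$, and the last term can be
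absorbed for large $q$. Since $0\le\Delta\le F$, the norm
$\|\Delta\|_{3\kappa/4}$ is finite. By Eq.~(\ref{norm}) it is at most twice the
norm of the restriction of $\Delta$ to a fixed bounded interval, so it is
$O(x)$. Equation~(\ref{alpha}) can be written as
\[
\Phi=\B(\Phi,\Phi)+r,\qquad
r=E\,\Delta M\,E-S\,\Delta M\,W-S\int_0^tM(t-t')\,d\Phi(t').
\]
Both $E-S$ and $W-S$ are $O(|M(0)|)$. Using Eq.~(\ref{norm}) once more, we get
\begin{equation}
|r_q|\le C|M_q(0)|\,(|\Delta M_q|+|\Delta_q|)\le Cxe^{-3\kappa q/2}
\qquad(q\ge1).\label{res}
\end{equation}

Let $R$ be large, $\epsilon=e^{-\kappa R/8}$, $B=e^{3\kappa R}$ and
$x\le B^{-3}$. For $k\le R$, Lemma 2 shows that $h_k=F_k^{-1/2}H_kF_k^{-1/2}$
has norm at most $Ce^{2\kappa R}$. Let $X^\pm$ solve Eq.~(\ref{tilt}) with
$g=(h\mp2\epsilon)/B$ and $\theta=Bx$, and put $Y^\pm=e^{\mp\epsilon x}X^\pm$.
We show that
\begin{equation}
Y^-\le\Phi(t)\le Y^+ .\label{sand}
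\end{equation}
For $k\le R$ this follows from (V). Indeed
$F^{-1/2}Y^\pm F^{-1/2}=e^{-xh\pm\epsilon x}$, and all terms of second order
are $O(x^2e^{4\kappa R})$, which is less than $\epsilon x$. For $q>R$,
Eq.~(\ref{crude}) gives $X_q^\pm\ge ce^{-5\kappa q/4}$, so
$|r_q|\le\frac12\epsilon xX^\pm_q$ by Eq.~(\ref{res}). It follows that
$Y^+\ge\B(Y^+,Y^+)+r$ and $Y^-\le\B(Y^-,Y^-)+r$ there. Hence, for all $q$,
\[
\Phi-Y^+\le1_{q>R}\,\B(\Phi+Y^+,\Phi-Y^+).
\]
The linear map $Z\mapsto1_{q>R}\B(\Phi+Y^+,Z)$ preserves order and is a
contraction. Iterating the inequality gives $\Phi\le Y^+$, and the same
argument gives $Y^-\le\Phi$.

The two choices of $g$ have the eigenvectors of $h$, so they define the same
distribution on trees. For them $BG=G_0\mp2\epsilon N$, where $G_0$ is the sum
of the chosen eigenvalues of the $h_{k_i}$. Put
$\Gamma_R=\lim_{q\to\infty}\langle G_0\rangle/q$. Lemma 5 and Eqs.~(\ref{N})
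and (\ref{sand}) yield
\[
\frac{-\ln\psi_q(t)}{qx}=\Gamma_R+O(e^{-\kappa R/8})
+O\big(B^2(x+1/q)^{\eta/2}\big).
\]
The left side does not depend on $R$. Letting $x\to0$ and $q\to\infty$, we see
that $\Gamma_R=\Gamma+O(e^{-\kappa R/8})$ for some $\Gamma$. We now choose $R$
so that $B=(x+1/q)^{-\eta/8}$. For some $\delta_1\in(0,1)$ this gives
\begin{equation}
-\ln\psi_q(t)=qx\,\big[\Gamma+O\big((x+1/q)^{\delta_1}\big)\big].\label{coll}
\end{equation}

Next we show that $\Gamma>0$. The terms of order $x$ in Eq.~(\ref{alpha}) give
$H=2WM[F,H]W$. Apply Eq.~(\ref{n3}) with a fixed $a$, so that $H_p\ge c$ on the
range of integration. With Eq.~(\ref{point}) this gives
$H_q\ge e^{-\kappa q-C\ln^2q}$ for large $q$, and hence $h_k\ge e^{-C\ln^2R}$
for $1\le k\le R$. Since $\sum k_i\ge q$, at least $(q-N)/R$ leaves have
$k_i\ge1$, and the other leaves contribute nonnegatively to $G_0$. By
Eq.~(\ref{N}), $\Gamma_R\ge e^{-C\ln^2R}/2R$. For large $R$ this exceeds
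$|\Gamma-\Gamma_R|$. Thus $\Gamma>0$, and Eq.~(\ref{main}) holds for the
collective correlators.

For the second assertion of the theorem, fix $R$ and let $t$ be small. For
$q>R$ we have $|r_q|\le\Phi_q/2$. For $1\le q\le R$, Eq.~(\ref{sand}) places
both $\Phi$ and $\B(\Phi,\Phi)$ between $cF$ and $F$. So $\Phi(t)\in\Q(A)$ for
a fixed $A$, and Lemma 2 applies with $K(t)=\kappa(\Phi(t))$. The expansion of
$K(t)$ follows from Eq.~(\ref{coll}).

We turn to the tagged particle, for which $f_q=(1-f_q)M^s_q(0)$ and
$f_q\le Cq^{-2}$. In Eq.~(\ref{tag}) keep only $P\le k\le P+1$ and
$q\le p\le q+P$. Then (S) and Eq.~(\ref{point}) give
$f_q\ge e^{-\kappa q-C\ln^2q}$ for large $q$. The normalized integrand of
$M^s_q(0)$ defines a Markov chain in which $q$ emits $p$ and moves to $k$. We
stop it at the first step $N$ with $k_N\le R_1$, where $R_1$ is a large
constant. It stops almost surely, since the probability that $N>j$ is at most
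$(C/R_1^2)^j/f_q$. Put $\Xi=\sum_{i\le N}(1+u_i)$, where $u_i$ is the value of
$u$ at step $i$, and $y(q)=e^{-\kappa q+\sqrt q}$.

Concavity of the square root gives
$y(k)/y(q)\le\exp[(\kappa-s)(p-u)]$ with $s=1/(2\sqrt q)$. We use $k\le q+u$
and the function $\tilde U$ that belongs to $F$. The mean over one step then
obeys
\[
f_q\big\langle e^{\kappa(1+u)/2}y(k)/f_k\big\rangle
\le Cq^{-2}\tilde U(s)\,y(q)\le Cq^{-1}y(q)\le y(q)\qquad(q>R_1).
\]
Iteration gives $f_q\langle e^{\kappa\Xi/2}\rangle\le Cy(q)$. Therefore
\begin{equation}
f_q\le Cy(q),\qquad\langle e^{\kappa\Xi/2}\rangle\le e^{C\sqrt q}.\label{Xi}
\end{equation}

Let $\chi_p=[D_p\Phi_p(t)D_p]_{\alpha\alpha}/[D_pF_pD_p]_{\alpha\alpha}$. This
is a collective correlator with $\xi=D_pe_\alpha$; values of $p$ with $\xi=0$
have probability zero. For $\psi_q=\phi_q/f_q$, the equation of motion and
monotonicity give
\begin{equation}
0\le\psi_q-\langle\chi_p\psi_k\rangle\le M_q^s(0)(1-\psi_q).\label{step}
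\end{equation}
Put $\epsilon=(x+1/q)^{\delta_1/4}$, where $q$ is the initial wave number. We
have $(1+p)^{1-\delta_1}\le\epsilon(1+p)+\epsilon^{-1/\delta_1}$. So
Eq.~(\ref{coll}) for large $p$, and (V) for bounded $p$, give
$|\ln\chi_p+\Gamma xp|\le Cx(\epsilon p+\epsilon^{-1/\delta_1})$. Moreover
$\sum p_i=q-k_N+\sum u_i$ and $\ln\psi_{k_N}=O(x)$. Hence
\begin{equation}
\ln\Big(\psi_{k_N}\prod_{i\le N}\chi_{p_i}\Big)
=-\Gamma qx+O(\epsilon qx)+O\big(x(x+1/q)^{-1/4}\,\Xi\big).\label{prod}
\end{equation}
The coefficient of $\Xi$ is $O(x^{3/4})$, so it is below $\kappa/2$ for small
$x$. By Eq.~(\ref{Xi}) and Jensen's inequality, the last term changes the
logarithm of the mean of the product by $O(xq^{3/4})$.

Iterating the left inequality in Eq.~(\ref{step}) now gives
$-\ln\psi_q\le qx[\Gamma+O(\epsilon)]$. In particular $\psi_q\ge e^{-Cqx}$.
Since $M_q^s(0)\le Cy(q)$, the right side of Eq.~(\ref{step}) is at most
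$Cx\psi_q$ for small $x$. Thus $\psi_q\le e^{Cx}\langle\chi_p\psi_k\rangle$. On
iteration the remainder tends to zero by Eq.~(\ref{Xi}), and the extra factor
$e^{CxN}$ is absorbed by the last term of Eq.~(\ref{prod}). We conclude that
$-\ln\psi_q=qx[\Gamma+O(\epsilon)]$, with the same $\Gamma$. This completes the
proof of the theorem, with $\delta=b\delta_1/4$.

To summarize, the two laws fitted in Ref.~\cite{ka94} are linked within MCT.
Given (S) and the von Schweidler expansion (V), the collective and
tagged-particle master functions of all species merge at large $q$ into the
single function $\exp(-\Gamma qt^b)$, with an error that falls as a power of
$q$. The logarithmic form of this law holds, with relative error
$O(q^{-\delta}+t^\delta)$, until the correlators have dropped by a factor
exponentially small in $q$. The plateau itself has an exponential tail in $q$,
which rules out a Gaussian form at large $q$. These statements concern the MCT
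equations rather than the exact particle dynamics. The constants $\delta$ and
$q_0$ come from compactness arguments and are not explicit, so the theorem does
not give the value of $\beta$ at the peak of the structure factor. It does show
that in MCT a gap between $\beta$ and $b$, such as the one seen there, must
close as $q$ grows.

\end{document}
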